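\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\WS}{\mathrm{W}^{\mathbf{S},p}}
\newcommand{\gS}{\nabla_{\mathbf{S}}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
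\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Lower semicontinuity and relaxation of variational problems with incompatible smoothnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study functionals $\int_\Omega F(x,\gS u)\dd x$ in which each component $u^i$ enters through its own finite set $S_i$ of partial derivatives. The model case is $u^i\in \WW^{\ba^i,p}$ with unrelated vectors $\ba^i$, as in the energy of a pantographic sheet. Such problems are in general invariant under no family of dilations. We prove that weak lower semicontinuity, on all subdomains, is equivalent to a quasiconvexity condition whose test fields oscillate on finitely many interlocking scales. This holds for arbitrary smoothnesses in the plane and, in every dimension, for arbitrary vectors $\ba^i$ and for dominating mixed derivatives. For a class of smoothnesses containing the model case we also identify the relaxation. One dilation suffices when the $\ba^i$ are proportional. In contrast, for any two non-proportional vectors and any $K$, there is an integrand which passes every test with $K$ scales and whose functional is not lower semicontinuous.
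\end{abstract}

\section{Introduction}

The direct method produces a minimiser of $\int_\Omega F(\nabla u)\dd x$ once the functional is known to be coercive and weakly lower semicontinuous. Morrey \cite{Morrey} discovered that the second property amounts to a family of Jensen inequalities on a cube, called quasiconvexity. The same inequalities govern general Carath\'eodory integrands \cite{AF}, relaxation \cite{Dacorogna} and gradient Young measures \cite{KP}. There are versions for higher gradients \cite{Meyers} and for homogeneous differential constraints of constant rank \cite{FM}. Building on a notion from \cite{KSW}, Prosinski \cite{Prosinski} carried the theory over to the spaces $\WW^{\ba,p}$ of maps with $a_j$ derivatives in the direction $x_j$. Parabolic constraints are treated in \cite{SX}.

Each of these theories has a group of dilations which preserves the constraint, so that any oscillation can be moved to one fixed cell. This symmetry is lost when different components have different smoothnesses, a case which is left open in \cite[Section 2.1]{Prosinski}. It is already lost in the model which motivated that paper. The displacement of a pantographic sheet \cite{EDBS} has energy comparable to
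\begin{equation}\label{eqPanto}
\int_\Omega |\partial_1u^1|^2+|\partial_2^2u^1|^2+|\partial_2u^2|^2+|\partial_1^2u^2|^2\dd x ,
\end{equation}
and its two components obey opposite parabolic scalings. For such problems both obvious candidates for quasiconvexity fail. Morrey's inequality for the full operator is not necessary for lower semicontinuity (Example \ref{exNotNecessary}). The inequalities obtained from all anisotropic dilations, taken one at a time, are not sufficient (Theorem \ref{thmScales}). The purpose of this paper is to find the correct condition.

Let $\bS=(S_1,\dots,S_n)$, where $S_i\subset\ZZ^N_+$ is the finite, downward closed set of derivatives of $u^i$ that we control, and write $\gS u:=(\partial^\alpha u^i)_{i,\,\alpha\in S_i}\in\RR^d$. We consider
\begin{equation}\label{eqFunctional}
\II(u,\Omega):=\int_\Omega F(x,\gS u(x))\dd x .
\end{equation}
Our only structural assumption is that the direction of each edge of each polytope $\conv S_i$ has at most two non-zero coordinates. This is no restriction in the plane. In every dimension it holds when $u^i\in\WW^{\ba^i,p}$, whatever the vectors $\ba^i$.

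The central notion is that of $\bS$-quasiconvexity. Choose a finite set $\Gamma$ of exponents and let a periodic variable $y_{j,t}$ stand for $\lambda^tx_j$, where $t\in\Gamma$ and $\lambda\to\infty$. A potential whose fastest scale in the direction $x_j$ is $\lambda^{\gamma_j}$ contributes only the derivatives on the face of $S_i$ with normal $\gamma$. A \emph{cell field} $w$ is a sum of such contributions over all $\gamma$ (Definition \ref{defFields}), and $F$ is $\bS$-quasiconvex if
$$F(z)\leq\int F(z+w(y))\dd y$$
for all $z$ and all cell fields $w$. For the four derivatives in \eqref{eqPanto}, one cell field with $\Gamma=\{1,2\}$ is
$$\big(\partial_{y_{1,2}}\phi,\ \partial^2_{y_{2,1}}\phi,\ \partial_{y_{2,2}}\psi,\ \partial^2_{y_{1,1}}\psi\big),\qquad \phi=\phi(y_{1,1},y_{2,1},y_{1,2}),\quad \psi=\psi(y_{1,1},y_{2,1},y_{2,2}).$$
Each potential is differentiated in a variable which is a parameter for the other, so neither oscillation can be regarded as the slower one.

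Let $1<p<\infty$ and let $F$ be a Carath\'eodory integrand with $0\leq F(x,z)\leq C(1+|z|^p)$. In Theorem \ref{thmLSC} we prove that \eqref{eqFunctional} is sequentially weakly lower semicontinuous on every open subset of $\Omega$ if, and only if, $F(x,\cdot)$ is $\bS$-quasiconvex for almost every $x$. For regular smoothnesses, which include all the spaces $\WW^{\ba^i,p}$, Theorem \ref{thmRelax} gives
$$\inf_{u_m\wto u}\ \liminf_{m\to\infty}\II(u_m,\Omega)=\int_\Omega\QQ F(x,\gS u)\dd x,\qquad \QQ F(x,z):=\inf_w\int F(x,z+w)\dd y .$$
The last section shows that the many scales are needed. If the vectors $\ba^i$ are proportional, our condition reduces to that of \cite{Prosinski}. Given any two non-proportional vectors and any $K$, on the other hand, Theorem \ref{thmScales} provides a smooth integrand which satisfies Jensen's inequality for all cell fields with at most $K$ scales, although its functional is not lower semicontinuous.

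The spaces we use are those of Pe\l{}czy\'nski and Senator \cite{PS}. Lower semicontinuity for general polynomial matrices $P(D)$ has recently been studied by Curc\u{a} and Rai\c{t}\u{a} \cite{CR}, under a compact domination hypothesis in the spirit of our regularity. Test functions with several fast variables are familiar from reiterated homogenisation \cite{AB}, where the scales are prescribed in advance. We know of no earlier cell formula free of a limiting parameter for problems such as \eqref{eqPanto}, and of no earlier result like Theorem \ref{thmScales}.

The main difficulty is that a weakly convergent sequence may spread its energy over a continuum of scales. Proposition \ref{propSeparation} shows that, up to a small error and a rearrangement, the scales can nevertheless be separated. To prove it we round the logarithms of the frequencies to a discrete set, in a way that commutes with the slopes of the polytopes on most of the energy. These slopes may generate a dense subgroup of $(0,\infty)$, so an exactly equivariant rounding need not exist. We construct a random one, with the help of the minimal label device of \cite{Broder}. Replacing separated frequencies by independent variables is a classical idea, used for instance by Bourgain \cite{Bourgain}. The truncation and projection argument in Theorem \ref{thmJensen} is from \cite{FM}, as adapted in \cite{Prosinski}. The penalisation of a cubic form in Theorem \ref{thmScales} follows \v{S}ver\'ak \cite{Sverak}.

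Three questions remain open here. We do not know whether the assumption on the edges can be removed for $N\geq3$. For smoothnesses which are not regular we prove only the lower bound in the relaxation formula. Finally, the number of components in Theorem \ref{thmScales} grows with $K$, and we do not know whether this is necessary.

\section{Spaces of mixed smoothness}

\subsection{Preliminaries}
Throughout, $\Omega\subset\RR^N$ is a bounded open set, $p\in(1,\infty)$, and $\TT=\RR/\ZZ$. Tori carry their Haar probability measures. For $s\in[0,\infty)^N$ we put $|s|:=\max_js_j$.

\begin{defi}
A \emph{smoothness} is a finite non-empty set $S\subset\ZZ_+^N$ which contains, with any $\alpha$, all multi-indices $\beta\leq\alpha$. For $\gamma\in[0,\infty)^N$ we write
$$h_S(\gamma):=\max_{\alpha\in S}\langle\alpha,\gamma\rangle,\qquad S(\gamma):=\{\alpha\in S\colon\langle\alpha,\gamma\rangle=h_S(\gamma)\}.$$
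We call $S$ \emph{binary} if each edge of $\conv S$ is parallel to a vector with at most two non-zero coordinates. We call $S$ \emph{regular} if $\alpha_j=0$ whenever $\gamma\neq0$, $\gamma_j=0$ and $\alpha\in S(\gamma)$.
\end{defi}

For $\ba\in\NN^N$ the smoothness $S_\ba:=\{\alpha\colon\sum_j\alpha_j/a_j\leq1\}$ defines the space $\WW^{\ba,p}$. Its convex hull is the simplex with vertices $0$ and $a_je_j$, so it is binary. We have $h_{S_\ba}(\gamma)=\max_ja_j\gamma_j$, and for $\gamma\neq0$ an element of $S_\ba(\gamma)$ involves only directions in which this maximum is attained. Hence $S_\ba$ is regular. The boxes $\prod_j\{0,\dots,k_j\}$, which define spaces with dominating mixed derivatives, are binary but in general not regular.

From now on $\bS=(S_1,\dots,S_n)$ is a fixed tuple of binary smoothnesses, $h_i:=h_{S_i}$, and $A\geq2$ is an integer bounding all entries of all the multi-indices. The reflexive space $\WS(\Omega)$ consists of the maps $u\colon\Omega\to\RR^n$ with $\gS u\in\LL^p(\Omega;\RR^d)$. The closure of $C_c^\infty(\Omega;\RR^n)$ in it is denoted by $\WS_0(\Omega)$.

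\subsection{Canonical projection}
For $\xi\in\ZZ^N$ define $s(\xi)\in\ZZ_+^N$ by $s_j=0$ if $\xi_j=0$, and by $2^{s_j-1}\leq|\xi_j|<2^{s_j}$ otherwise. For any smoothness $S$ and $\alpha\in S$ we have
\begin{equation}\label{eqSymbol}
|\xi^\alpha|\leq C\,2^{\langle\alpha,s\rangle-h_S(s)}\max_{\beta\in S}|\xi^\beta|,\qquad s=s(\xi).
\end{equation}
Indeed, $|\xi^\alpha|\leq 2^{\langle\alpha,s\rangle}$. Since $S$ is downward closed, some $\beta\in S(s)$ involves only directions with $\xi_j\ne0$, and for it $|\xi^\beta|\geq C^{-1}2^{h_S(s)}$.

For $E\subset\ZZ_+^N$ let $\Pi_E$ be the Fourier projection on $\TT^N$ onto the frequencies with $s(\xi)\in E$. Let $\PP$ be the Fourier multiplier whose $i$-th block projects orthogonally onto the line spanned by $((2\pi\mathrm{i}\xi)^\alpha)_{\alpha\in S_i}$. This is the canonical projection of \cite{Pelczynski}, and its range consists of the periodic $\bS$-gradients.

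\begin{lemma}\label{lemmaMultipliers}
For $1<r<\infty$ the operators $\PP$ and $\Pi_E$ are bounded on $\LL^r(\TT^N)$, uniformly in $E$.
\end{lemma}
\begin{proof}
The Marcinkiewicz theorem \cite{Marcinkiewicz} gives uniform bounds for bounded symbols which are constant on dyadic rectangles. It also applies to smooth symbols $m$ such that $\xi^\beta\partial^\beta m$ is bounded for all $\beta\in\{0,1\}^N$. The first case covers $\Pi_E$. The entries of $\PP$ are constant multiples of the bounded functions $\xi^{\alpha+\alpha'}/\sum_{\beta\in S_i}(2\pi\xi)^{2\beta}$, where $\alpha,\alpha'\in S_i$. Each $\xi_j\partial_j$ preserves the algebra generated by these functions, so the second case covers $\PP$.
\end{proof}

We also use the inequalities of Bernstein and Bohr on $\LL^r(\TT)$. If the spectrum of $f$ lies in $\{|\xi|\leq R\}$, then $\|f'\|_r\leq CR\|f\|_r$. If it lies in $\{|\xi|\geq R\}$, then $\|f\|_r\leq CR^{-1}\|f'\|_r$.

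\subsection{Multiscale fields}
For a finite set $\Gamma\subset(0,\infty)$ let $\TT_\Gamma$ be the torus with coordinates $y_{j,t}$, where $1\leq j\leq N$ and $t\in\Gamma$. On $\RR^N\times\TT_\Gamma$ we use the convention $y_{j,0}:=x_j$. For $\gamma\in(\Gamma\cup\{0\})^N$ put $y_\gamma:=(y_{1,\gamma_1},\dots,y_{N,\gamma_N})$. A function of $(x,y)$ is \emph{$\gamma$-adapted} if it depends only on the $y_{j,t}$ with $0\leq t\leq\gamma_j$. For an $\RR^n$-valued $\phi$ we define $\nabla_\gamma\phi\in\RR^d$ by
$$(\nabla_\gamma\phi)_{i,\alpha}:=\begin{cases}\partial^\alpha_{y_\gamma}\phi^i&\text{if }\alpha\in S_i(\gamma),\\ 0&\text{otherwise.}\end{cases}$$

\begin{defi}\label{defFields}
A \emph{multiscale field} with scales $\Gamma$ is a map
$$w=\sum_{\gamma\in(\Gamma\cup\{0\})^N\setminus\{0\}}\nabla_\gamma\phi_\gamma ,$$
where each $\phi_\gamma\in C^\infty(\RR^N\times\TT_\Gamma;\RR^n)$ is $\gamma$-adapted and $\int\phi_\gamma(x,y)\dd y=0$ for all $x$. A \emph{cell field} is a map $y\mapsto w(x_0,y)$, where $w$ is a multiscale field and $x_0\in\RR^N$. For a continuous $g\colon\RR^d\to\RR$ we set
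$$\QQ g(z):=\inf\Big\{\int g(z+w(y))\dd y\colon w\text{ is a cell field}\Big\},$$
and we say that $g$ is \emph{$\bS$-quasiconvex} if $\QQ g=g$.
\end{defi}

Cell fields have mean zero, and by a translation one may always take $x_0=0$. If every $S_i$ is regular, then $\nabla_\gamma$ contains no derivatives in $x$. In that case $\eta(x)w(y)$ is a multiscale field for every cell field $w$ and every smooth function $\eta$, with potentials $\eta(x)\phi_\gamma(x_0,y)$.

\begin{lemma}\label{lemmaRealisation}
Let $w$ be a multiscale field. Put $Y_\lambda(x):=(\lambda^tx_j)_{j,t}\in\TT_\Gamma$ and
$$u_\lambda^i(x):=\sum_\gamma\lambda^{-h_i(\gamma)}\phi^i_\gamma(x,Y_\lambda(x)).$$
As $\lambda\to\infty$, we have $\gS u_\lambda-w(\cdot,Y_\lambda)\to0$ uniformly on $\Omega$. The fields $\gS u_\lambda$ generate the Young measure whose value at $x$ is the distribution of $w(x,\cdot)$. In particular $u_\lambda\wto0$ in $\WS(\Omega)$.
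\end{lemma}
\begin{proof}
On a $\gamma$-adapted function composed with $(x,Y_\lambda(x))$, the derivative $\partial_j$ acts as $\sum_{0\leq t\leq\gamma_j}\lambda^t\partial_{y_{j,t}}$. Thus $\partial^\alpha$ produces $\lambda^{\langle\alpha,\gamma\rangle}(\partial^\alpha_{y_\gamma}\phi_\gamma+o(1))$, which gives the first claim. A non-trivial character of $\TT_\Gamma$ composed with $Y_\lambda$ is a plane wave whose frequency tends to infinity. By the Riemann--Lebesgue lemma and uniform approximation, $G(\cdot,Y_\lambda)$ converges weakly* to $\int G(\cdot,y)\dd y$ for every continuous $G$. This gives the remaining claims.
\end{proof}

\section{Young measures}

In this section we prove a converse to Lemma \ref{lemmaRealisation}, namely that multiscale fields account for all oscillations of $\bS$-gradients.

\subsection{Rounding of scales}
Let $\mathcal R:=\{b/a\colon a,b\in\{1,\dots,A\}\}$.

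\begin{lemma}\label{lemmaRounding}
For every $\eps\in(0,1)$ there is $\kappa\in(0,1)$ with the following property. Given a finitely supported positive measure $\mu$ on $(0,\infty)$, there are a sequence $(t_l)_{l\in\ZZ}$ with $0<e^\kappa t_l\leq t_{l+1}\leq2t_l$ and a set $G\subset(0,\infty)$ with $\mu(G^c)\leq\eps\,\mu((0,\infty))$, such that $\sigma(s):=\max\{t_l\colon t_l\leq s\}$ satisfies
\begin{equation}\label{eqEquivariant}
\sigma(e^{\pm\kappa}rs)=r\,\sigma(s)\qquad\text{for all }s\in G,\ r\in\mathcal R .
\end{equation}
\end{lemma}
\begin{proof}
Put $\eta:=\eps/(10+|\mathcal R|)$. Let $\bp\in\RR^k$ list the logarithms of the primes not exceeding $A$, and write $\log r=\langle c_r,\bp\rangle$ with $c_r\in\ZZ^k$. Take a cube $B\subset\ZZ^k$ so large that $|B\triangle(B-c_r)|\leq\eta|B|$ for all $r\in\mathcal R$. Let $B'$ be the union of the sets $(B-c_r)\cup\{c_r\}$. It contains $B$, because $c_1=0$.

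By Dirichlet's theorem on simultaneous approximation, there are arbitrarily small $\delta\in(0,\frac14)$ and vectors $\bn\in\ZZ^k$ with
\begin{equation}\label{eqDirichlet}
|\langle b,\bp-\delta\bn\rangle|\leq\eta\delta\qquad\text{for all }b\in B'.
\end{equation}
The map $b\mapsto\langle b,\bp\rangle$ is injective. We may therefore fix $\delta$ so small that $b\mapsto\langle b,\bn\rangle$ is injective on $B'$. Put $\kappa:=\eta\delta$.

Let $\theta$ be uniformly distributed in $[0,\delta)$ and let $U_l$, $l\in\ZZ$, be uniformly distributed in $[0,1]$, all independently. Let $b(l)$ be the element $b\in B$ which minimises $U_{l-\langle b,\bn\rangle}$, and define
$$\log t_l:=\theta+\delta l+\langle b(l),\bp-\delta\bn\rangle .$$
By \eqref{eqDirichlet}, $\log t_l$ is within $\eta\delta$ of $\theta+\delta l$. This gives the required bounds on $t_{l+1}/t_l$.

Fix $s>0$, and put $l:=\lfloor(\log s-\theta)/\delta\rfloor$ and $l_r:=l+\langle c_r,\bn\rangle$. With probability $1-6\eta$, the distance from $\log s$ to $\theta+\delta\ZZ$ exceeds $3\eta\delta$. Since $\log(e^{\pm\kappa}rs)$ is within $2\eta\delta$ of $\log s+\delta\langle c_r,\bn\rangle$, we then have $\sigma(s)=t_l$ and $\sigma(e^{\pm\kappa}rs)=t_{l_r}$.

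Given $\theta$, the minimiser of $U_{l-\langle b,\bn\rangle}$ over $b\in B\cup(B-c_r)$ is uniformly distributed on that set. With probability at least $1-\eta$ it lies in $B\cap(B-c_r)$. In that case $b(l_r)=b(l)+c_r$, and so
$$\log t_{l_r}-\log t_l=\delta\langle c_r,\bn\rangle+\langle c_r,\bp-\delta\bn\rangle=\log r .$$
Thus \eqref{eqEquivariant} fails at a given $s$ with probability at most $(6+|\mathcal R|)\eta\leq\eps$. Integrating with respect to $\mu$ and choosing a suitable realisation ends the proof.
\end{proof}

\subsection{Separation of scales}

\begin{proposition}\label{propSeparation}
Let $q\in[2,\infty)$ and $\eps>0$. There is $s_*=s_*(\bS,q,\eps)$ with the following property. Let $u\colon\TT^N\to\RR^n$ be a trigonometric polynomial all of whose frequencies satisfy $|s(\xi)|>s_*$. Then there are a finite set $\Gamma$, a multiscale field $w$ with scales $\Gamma$ which is periodic in $x$, and a measure preserving map $\Theta\colon\TT^N\times\TT_\Gamma\to\TT^N$, such that
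$$\dist(\Theta(x,y),x)\leq\eps\ \text{ everywhere},\qquad\|w-(\gS u)\circ\Theta\|_q\leq\eps\|\gS u\|_{2q}.$$
\end{proposition}
\begin{proof}
Put $v:=\gS u$ and normalise $\|v\|_{2q}=1$. Constants $C,c$ depend only on $\bS$ and $q$. We shall choose first $\eps_1$ small, then $T_0$ large, and then $s_*$ large, all independently of $u$. We repeatedly use the inequality
\begin{equation}\label{eqHolder}
\|f\|_q\leq\|f\|_2^\vartheta\|f\|_{2q}^{1-\vartheta},\qquad\vartheta:=1/(q-1).
\end{equation}

\emph{Step 1: discarding frequencies.} Apply Lemma \ref{lemmaRounding}, with $\eps_1$, to
$$\mu:=\sum_{j=1}^N\ \sum_{s\in\ZZ_+^N,\ s_j\geq1}\|\Pi_{\{s\}}v\|_2^2\,\delta_{s_j},$$
which has mass at most $N$. The intervals $[T,2AT]$ with $T=(3A)^kT_0$ and $0\leq k\leq1/\eps_1$ are disjoint. Fix one of them which has $\mu$-measure at most $N\eps_1$. Note that $T$ is bounded independently of $u$. Let $E$ be the set of $s\in\ZZ_+^N$ all of whose coordinates belong to $(G\cup\{0\})\setminus[T,2AT]$. Then $\|v-\Pi_Ev\|_2^2\leq2N\eps_1$, so Lemma \ref{lemmaMultipliers} and \eqref{eqHolder} give
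\begin{equation}\label{eqError1}
\|v-\Pi_Ev\|_q\leq C\eps_1^{\vartheta/2}.
\end{equation}

Relabel the sequence $(t_l)$ so that $t_1\in[T,2T]$. Discard the earlier terms, put $t_0:=0$, and redefine $\sigma:=0$ on $[0,t_1)$. The function $\sigma$ is still non-decreasing, and we apply it to vectors coordinatewise. Choose $L\geq1$ with $t_{L+1}>|s(\xi)|$ for all frequencies of $u$, and let $\Gamma:=\{t_1,\dots,t_L\}$. Then
$$\Pi_Eu=\sum_{\gamma\in(\Gamma\cup\{0\})^N}u_\gamma,\qquad u_\gamma:=\Pi_{\{s\in E\colon\sigma(s)=\gamma\}}u .$$
We take $s_*\geq2T$, so that $u_\gamma=0$ for $\gamma=0$.

\emph{Step 2: discarding derivatives.} Let $S$ be one of the $S_i$, let $s\in E$ and put $\gamma:=\sigma(s)$. We claim that
\begin{equation}\label{eqFace}
\langle\alpha,s\rangle\leq h_S(s)-c\kappa T\qquad\text{for all }\alpha\in S\setminus S(\gamma).
\end{equation}
Suppose first that $\alpha$ is a vertex of $\conv S$. It does not maximise $\langle\cdot,\gamma\rangle$, so an edge joins it to a vertex $\beta$ with $\langle\beta-\alpha,\gamma\rangle>0$. Since $S$ is binary, $\beta-\alpha=ae_k-be_j$ with integers $1\leq a\leq A$ and $|b|\leq A$, and with $\gamma_k>0$. In particular $s_k>2AT$. If $b\leq0$ or $s_j<T$, then $as_k-bs_j\geq T$. Otherwise $r:=b/a\in\mathcal R$, $s_j\in G$ and $s_j>2AT$. Both $s_j$ and $e^\kappa rs_j$ then exceed $t_1$, so \eqref{eqEquivariant} still applies and gives
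$$\sigma(e^\kappa rs_j)=r\gamma_j<\gamma_k=\sigma(s_k).$$
Hence $s_k>e^\kappa rs_j$ and $as_k-bs_j\geq\kappa bs_j\geq\kappa T$. In all cases $\langle\alpha,s\rangle\leq\langle\beta,s\rangle-\kappa T$, which proves \eqref{eqFace} for vertices. Write each other $\alpha\in S$, once and for all, as a convex combination of vertices with positive weights. If $\alpha\notin S(\gamma)$, then one of these vertices is not in $S(\gamma)$, and \eqref{eqFace} follows.

Define $v'$ by
$$v'_{i,\alpha}:=\sum_{\gamma\colon\alpha\in S_i(\gamma)}\partial^\alpha u^i_\gamma .$$
Every entry of $v'$ and of $\Pi_Ev-v'$ has the form $\Pi_{E'}v_{i,\alpha}$, so both fields are bounded by $C$ in $\LL^{2q}$. By \eqref{eqSymbol}, \eqref{eqFace} and Plancherel's theorem, $\|\Pi_Ev-v'\|_2\leq C2^{-c\kappa T}$. Therefore
\begin{equation}\label{eqError2}
\|\Pi_Ev-v'\|_q\leq C2^{-c\vartheta\kappa T_0}.
\end{equation}

\emph{Step 3: transference in one variable.} Put $\lambda_l:=2^{t_l}$ and $\omega_l:=2^{-\kappa t_l/2}$. Consider a frequency $\xi$ of $u_\gamma$ and a direction $j$ with $\gamma_j=t_l$. By \eqref{eqEquivariant} with $r=1$, we have $e^\kappa t_l\leq s_j(\xi)\leq e^{-\kappa}t_{l+1}$. If $\kappa T_0$ is large, this places $\xi_j$ in the set $\Sigma_l$, where
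$$\Sigma_0:=\{|\xi|\leq\omega_1\lambda_1\},\qquad\Sigma_l:=\{\lambda_l/\omega_l\leq|\xi|\leq\omega_{l+1}\lambda_{l+1}\}\quad(1\leq l\leq L).$$
For $y_0\in\TT$ and $y_1,\dots,y_L\in[0,1)$ let
$$X_l:=y_0+\sum_{m=1}^l\lambda_m^{-1}y_m\in\TT .$$
For fixed $y_1,\dots,y_L$ this is a translation in $y_0$, and $\dist(X_L,X_l)\leq2/\lambda_{l+1}$. Let $\chi_0:=1$. For $l\geq1$ take $\chi_l\in C_c^\infty((0,1);[0,1])$ equal to $1$ on $[\omega_l^{1/2},1-\omega_l^{1/2}]$, with $|\chi_l^{(m)}|\leq C\omega_l^{-m/2}$ for $m\leq A$.

Let $0\leq k\leq A$, and let $g$ be a function on $\TT$ with spectrum in $\Sigma_l$. If $l=0$, put $J^kg:=g(y_0)$. If $l\geq1$, let $f$ be the function with spectrum in $\Sigma_l$ and $f^{(k)}=g$, and put
$$J^kg:=\lambda_l^k\,\partial_{y_l}^k\big[\chi_l(y_l)f(X_l)\big]=\sum_{m=0}^k\binom km\lambda_l^m\chi_l^{(m)}(y_l)f^{(k-m)}(X_l).$$
We compare $J^kg$ with $g(X_L)$, always integrating in $y_0$ first. By Bohr's inequality, the terms with $m\geq1$ have $\LL^q$ norm at most $C\omega_l^{1/2}\|g\|_q$. Next, $\|(1-\chi_l)g(X_l)\|_q\leq C\omega_l^{1/(2q)}\|g\|_q$. These two errors are absent when $l=0$. Finally, Bernstein's inequality gives $\|g(X_l)-g(X_L)\|_q\leq C\omega_{l+1}\|g\|_q$.

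Extend $J^k$ linearly to functions with spectrum in $\bigcup_l\Sigma_l$. The part of such a function $g$ with spectrum in $\Sigma_l$ has norm at most $C\|g\|_q$, by Lemma \ref{lemmaMultipliers}. Hence
\begin{equation}\label{eqTransfer}
\|J^kg-g(X_L)\|_q\leq\eps_2\|g\|_q,\qquad\eps_2:=C\sum_{l\geq1}\omega_l^{1/(2q)} .
\end{equation}
Since $t_l\geq e^{\kappa(l-1)}T_0$, we have $\eps_2\to0$ as $T_0\to\infty$, uniformly in $u$.

\emph{Step 4: the multiscale field.} Let $X_{j,l}$ denote $X_l$ evaluated at $(x_j,y_{j,t_1},\dots,y_{j,t_L})$. The map $\Theta:=(X_{1,L},\dots,X_{N,L})$ preserves measure and moves each coordinate of $x$ by at most $2^{1-T_0}$. For $\gamma=(t_{l_1},\dots,t_{l_N})\neq0$ define the $\gamma$-adapted function
$$\phi^i_\gamma:=2^{h_i(\gamma)}\,u^i_\gamma(X_{1,l_1},\dots,X_{N,l_N})\prod_{j=1}^N\chi_{l_j}(y_{j,\gamma_j}),$$
and let $w:=\sum_\gamma\nabla_\gamma\phi_\gamma$. For every $\alpha\in S_i(\gamma)$ we have $\prod_j\lambda_{l_j}^{\alpha_j}=2^{h_i(\gamma)}$. Consequently
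$$w_{i,\alpha}=(J^{\alpha_1}\otimes\dots\otimes J^{\alpha_N})\,v'_{i,\alpha}.$$
Applying \eqref{eqTransfer} in one variable at a time, we obtain from Fubini's theorem
\begin{equation}\label{eqError3}
\|w-v'\circ\Theta\|_q\leq C\big((1+\eps_2)^N-1\big).
\end{equation}

Two adjustments make $w$ a multiscale field. First, $\phi_\gamma$ need not be periodic in the variables $y_{j,t}$ with $0<t<\gamma_j$. We multiply it by cut-offs in these variables. They are not differentiated by $\nabla_\gamma$, so the change in $w$ can be made arbitrarily small in $\LL^q$.

Second, we subtract $\int\phi_\gamma\dd y$ from each $\phi_\gamma$. This subtracts $\int w\dd y$ from $w$, and
$$\Big\|\int w\dd y\Big\|_q\leq\|w-v\circ\Theta\|_q+\Big\|\int v\circ\Theta\dd y\Big\|_q .$$
The last integral is the convolution of $v$ with a probability measure. Integrating in the variables $y_{j,t_1}$ shows that the Fourier coefficients of this measure are at most $\lambda_1/\max_j|\xi_j|\leq2^{2T-s_*}$ in modulus on the spectrum of $v$. By \eqref{eqHolder}, the last term is at most $2^{\vartheta(2T-s_*)}$. Together with \eqref{eqError1}, \eqref{eqError2} and \eqref{eqError3}, this proves the proposition.
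\end{proof}

\subsection{Decomposition and localisation}
We use the following standard facts \cite{Pedregal}. A bounded sequence $v_m$ in $\LL^p$ has a subsequence generating a Young measure $(\nu_x)$ with finite $p$-th moment. For every Carath\'eodory function $G\geq0$,
$$\liminf_{m\to\infty}\int G(x,v_m)\dd x\geq\iint G(x,\zeta)\dd\nu_x(\zeta)\dd x .$$
If the right-hand side is finite, the integrals converge to it exactly when $G(\cdot,v_m)$ is equiintegrable. Perturbations tending to $0$ in measure do not affect $\nu$.

Let $\mathcal C_p$ be the set of continuous $g\colon\RR^d\to\RR$ for which $|g(z)|/(1+|z|^p)$ is bounded. For probability measures, convergence against all of $\mathcal C_p$ is equivalent to weak convergence together with convergence of the $p$-th moments. It is induced by a separable metric \cite[Chapter 6]{Villani}.

\begin{theorem}\label{thmJensen}
Let $u_m\wto0$ in $\WS(\Omega)$ and let $\gS u_m$ generate $(\nu_x)$. Then, for almost every $x\in\Omega$,
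$$\int g\dd\nu_x\geq\QQ g(0)\qquad\text{for all }g\in\mathcal C_p .$$
\end{theorem}
\begin{proof}
Fix an open cube $B\Subset\Omega$ of side less than $1$. Take $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $B$ and supported in an open unit cube. Regard $\eta u_m$ as a map on $\TT^N$ and put $v_m:=\gS(\eta u_m)$. The sets $S_i$ are downward closed, so the Leibniz rule gives $v_m\wto0$ in $\LL^p(\TT^N)$. Passing to a subsequence, we may assume that $v_m$ generates a Young measure on $\TT^N$. It agrees with $\nu$ on $B$.

Let $\tau_M$ be the radial truncation at level $M$, and put $f_m:=\tau_{M_m}v_m$ with $M_m\to\infty$. Then $f_m-v_m\to0$ in $\LL^r$ for $1<r<p$. If $M_m$ grows slowly enough, $\|f_m\|_p^p$ converges to the $p$-th moment of the Young measure, so $f_m$ is $p$-equiintegrable.

Given $\eps>0$, choose $M\geq1$ with $\|f_m-\tau_Mf_m\|_p\leq\eps$ for all $m$. Then $(1-\PP)f_m$ lies within $C\eps$ in $\LL^p$ of a sequence bounded in $\LL^{2p}$. As $\eps$ is arbitrary, it is $p$-equiintegrable. It also equals $(1-\PP)(f_m-v_m)$, which tends to $0$ in $\LL^r$. Hence $(1-\PP)f_m\to0$ in $\LL^p$.

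Let $q:=\max(p,2)$, take $s_*=s_*(\bS,q,\eps/M)$ from Proposition \ref{propSeparation}, and put $\Pi:=\Pi_{\{|s|>s_*\}}$. We have
$$f_m-\Pi\PP\tau_Mf_m=(1-\Pi)f_m+\Pi(1-\PP)f_m+\Pi\PP(f_m-\tau_Mf_m).$$
The operator $1-\Pi$ has finite rank and $f_m\wto0$, so the right-hand side is at most $C\eps$ in $\LL^p$ for large $m$. Moreover $\|\Pi\PP\tau_Mf_m\|_{2q}\leq CM$. The constants do not depend on $s_*$. Both bounds persist if we also remove the frequencies with $|s(\xi)|$ above a sufficiently large level, depending on $m$. What remains is the $\bS$-gradient of a trigonometric polynomial, to which Proposition \ref{propSeparation} applies. Letting $\eps\to0$ slowly with $m$, we obtain multiscale fields $w_m$ and measure preserving maps $\Theta_m$ such that
$$\|w_m-f_m\circ\Theta_m\|_p\to0,\qquad\sup_{x,y}\dist(\Theta_m(x,y),x)\to0 .$$

Let $g\in\mathcal C_p$. The sequences $w_m$ and $f_m\circ\Theta_m$ are $p$-equiintegrable, and $\mathbf 1_B(x)-\mathbf 1_B(\Theta_m(x,y))\to0$ in measure. Therefore
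$$\lim_{m\to\infty}\int_B\int g(w_m(x,y))\dd y\dd x=\lim_{m\to\infty}\int_Bg(f_m)\dd x=\int_B\int g\dd\nu_x\dd x .$$
Each $w_m(x,\cdot)$ is a cell field. It follows that $\nu_B:=|B|^{-1}\int_B\nu_x\dd x$ satisfies $\int g\dd\nu_B\geq\QQ g(0)$.

Finally, apply the Lebesgue differentiation theorem to the $p$-th moment and to a countable dense subset of $C_0(\RR^d)$. For almost every $x$, it shows that $\nu_B$ converges to $\nu_x$ against all of $\mathcal C_p$ as $B$ shrinks to its centre $x$. This ends the proof.
\end{proof}

\section{Lower semicontinuity}

In this section and the next, $F\colon\Omega\times\RR^d\to\RR$ is a Carath\'eodory integrand with
\begin{equation}\label{eqGrowth}
0\leq F(x,z)\leq C(1+|z|^p).
\end{equation}
By separability, there are multiscale fields $w_1,w_2,\dots$ such that the distributions of $w_k(0,\cdot)$ are dense, for convergence against $\mathcal C_p$, among the distributions of all cell fields. Thus
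\begin{equation}\label{eqCountable}
\QQ F(x,z)=\inf_kF_k(x,z),\qquad F_k(x,z):=\int F(x,z+w_k(0,y))\dd y ,
\end{equation}
and each $F_k$ is a Carath\'eodory integrand.

\begin{lemma}\label{lemmaLowerBound}
If $U\subset\Omega$ is open and $u_m\wto u$ in $\WS(U)$, then
$$\liminf_{m\to\infty}\II(u_m,U)\geq\int_U\QQ F(x,\gS u)\dd x .$$
\end{lemma}
\begin{proof}
Pass to a subsequence which realises the lower limit and along which $\gS(u_m-u)$ generates a Young measure $\nu$. The lower limit is at least $\int_U\int F(x,\gS u(x)+\zeta)\dd\nu_x(\zeta)\dd x$. Now apply Theorem \ref{thmJensen} at almost every $x$ to $g=F(x,\gS u(x)+\cdot)$.
\end{proof}

\begin{theorem}\label{thmLSC}
Let $S_1,\dots,S_n$ be binary smoothnesses, let $1<p<\infty$, and let $F$ be a Carath\'eodory integrand satisfying \eqref{eqGrowth}. The following are equivalent:
\begin{enumerate}
\item[a)] for every open $U\subset\Omega$, the functional $\II(\cdot,U)$ is sequentially weakly lower semicontinuous on $\WS(U)$;
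\item[b)] $F(x,\cdot)$ is $\bS$-quasiconvex for almost every $x\in\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lemmaLowerBound} shows that b) implies a). Assume a), and let $u$ be a polynomial and $w$ a multiscale field. Testing with the maps $u+u_\lambda$ from Lemma \ref{lemmaRealisation} gives
$$\int_UF(x,\gS u(x))\dd x\leq\int_U\int F(x,\gS u(x)+w(x,y))\dd y\dd x$$
for every open $U\subset\Omega$. Hence the integrands satisfy the same inequality for almost every $x$.

Use this for all polynomials with rational coefficients and all fields $w(x,y)=w_k(x-x',y)$ with $x'\in\mathbb Q^N$. These are countably many choices, so one null set serves for all of them. At a point $x$ outside it, the values $\gS u(x)$ are dense in $\RR^d$, and we may let $x'\to x$. We get $F(x,\cdot)\leq F_k(x,\cdot)$ for every $k$, which is b).
\end{proof}

\begin{corollary}
Suppose that b) holds and that $F(x,z)\geq c\sum|z_{i,\alpha}|^p-C$ with $c>0$, where the sum runs over $i$ and the maximal elements $\alpha$ of $S_i$. Then $\II(\cdot,\Omega)$ attains its infimum on $u_0+\WS_0(\Omega)$ for every $u_0\in\WS(\Omega)$.
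\end{corollary}
\begin{proof}
The one-dimensional Poincar\'e inequality gives $\|\partial^\beta\phi\|_p\leq C\|\partial^\alpha\phi\|_p$ for $\beta\leq\alpha$ and $\phi\in C_c^\infty(\Omega)$. Minimising sequences are therefore bounded, and the direct method applies.
\end{proof}

\begin{example}
Let $N=2$, $n=1$ and $S_1=\{0,1\}^2$, so that $\gS u=(u,\partial_1u,\partial_2u,\partial_1\partial_2u)$. Write $y_j$ for the group of variables $(y_{j,t})_t$. Cell fields have the form $(0,f(y_1),g(y_2),h(y_1,y_2))$. The choice $\gamma=(1,0)$ produces all smooth pairs $(f,h)$ of functions of $y_{1,1}$ with mean zero, and $\gamma=(0,1)$ is symmetric. Applying Jensen's inequality in $y_2$ and then in $y_1$, we see that b) holds exactly when $F$ is convex in $(\partial_1u,\partial_1\partial_2u)$ and convex in $(\partial_2u,\partial_1\partial_2u)$.
\end{example}

\section{Relaxation}

\begin{theorem}\label{thmRelax}
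In the setting of Theorem \ref{thmLSC}, suppose that every $S_i$ is regular. Then, for all $u\in\WS(\Omega)$,
$$\inf\Big\{\liminf_{m\to\infty}\II(u_m,\Omega)\colon u_m\wto u\text{ in }\WS(\Omega)\Big\}=\int_\Omega\QQ F(x,\gS u)\dd x .$$
The infimum is unchanged if we require $u_m-u\in C_c^\infty(\Omega;\RR^n)$.
\end{theorem}
\begin{proof}
The lower bound is Lemma \ref{lemmaLowerBound}. Fix $\eps>0$. By \eqref{eqCountable} and dominated convergence, there is $k_0$ with
$$\int_\Omega\min_{k\leq k_0}F_k(x,\gS u)\dd x\leq\int_\Omega\QQ F(x,\gS u)\dd x+\eps .$$
Partition $\Omega$ into measurable sets $A_1,\dots,A_{k_0}$ so that the minimum is attained by $F_k$ on $A_k$. Take compact sets $K_k\subset A_k$, and functions $\eta_k\in C_c^\infty(\Omega;[0,1])$ with disjoint supports and $\eta_k=1$ on $K_k$.

By regularity, $\eta_k(x)w_k(0,y)$ is a multiscale field whose potentials vanish outside the support of $\eta_k$. Let $u_{k,\lambda}$ be the corresponding maps from Lemma \ref{lemmaRealisation}. Then $u+\sum_ku_{k,\lambda}\wto u$, and
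\begin{multline*}
\limsup_{\lambda\to\infty}\II\Big(u+\sum_ku_{k,\lambda},\Omega\Big)\leq\sum_k\int_{K_k}F_k(x,\gS u)\dd x\\
+C\int_{\Omega\setminus\bigcup_kK_k}\Big(1+|\gS u|^p+\max_{k\leq k_0}\|w_k(0,\cdot)\|_\infty^p\Big)\dd x .
\end{multline*}
The last term is less than $\eps$ if the sets $K_k$ are large enough. This gives the upper bound.
\end{proof}

\begin{corollary}
If every $S_i$ is regular, it is enough to take $U=\Omega$ in condition a) of Theorem \ref{thmLSC}.
\end{corollary}
\begin{proof}
If $\II(\cdot,\Omega)$ is lower semicontinuous, Theorem \ref{thmRelax} and the inequality $\QQ F\leq F$ give $F(x,\gS u)=\QQ F(x,\gS u)$ almost everywhere, for each $u$. Taking polynomials with rational coefficients and using \eqref{eqCountable}, we find $F(x,\cdot)\leq F_k(x,\cdot)$ for all $k$ and almost every $x$.
\end{proof}

\section{The number of scales}

We now specialise to $S_i=S_{\ba^i}$ and ask how many scales are needed to test $\bS$-quasiconvexity.

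\subsection{Proportional smoothnesses}

\begin{proposition}
Suppose that $\ba^1,\dots,\ba^n$ are proportional, and let $\gamma:=(1/a^1_1,\dots,1/a^1_N)$. A continuous $F\colon\RR^d\to\RR$ is $\bS$-quasiconvex if, and only if,
\begin{equation}\label{eqOneScale}
F(z)\leq\int_{(0,1)^N}F(z+\nabla_\gamma\phi)\dd y_\gamma\qquad\text{for all }z\in\RR^d,\ \phi\in C_c^\infty((0,1)^N;\RR^n).
\end{equation}
\end{proposition}
\begin{proof}
The fields in \eqref{eqOneScale} are cell fields, so the condition is necessary. Conversely, let $w$ be a cell field and $\eta\in C_c^\infty((0,1)^N;[0,1])$. Apply Lemma \ref{lemmaRealisation} to $\eta(x)w(y)$, and insert the resulting maps $u_\lambda$ into \eqref{eqOneScale}. The face $S_i(\gamma)$ contains $S_i(\gamma')$ for every $\gamma'\neq0$, so the entries of $w$ outside it vanish. Letting $\lambda\to\infty$ therefore gives $F(z)\leq\iint F(z+\eta(x)w(y))\dd y\dd x$. It remains to let $\eta\to1$.
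\end{proof}

When all the $\ba^i$ equal $\ba$, condition \eqref{eqOneScale} is the $\ba$-quasiconvexity of \cite{Prosinski}.

\subsection{Non-proportional smoothnesses}
A test based on a single anisotropic dilation has at most $N$ scales. The next result shows that such tests do not suffice, and that neither does any other fixed number of scales.

\begin{theorem}\label{thmScales}
Let $\ba,\bb\in\NN^N$ be non-proportional and let $K\in\NN$. There are $n\in\NN$, a tuple $\bS\in\{S_\ba,S_\bb\}^n$ and a smooth $F\colon\RR^d\to\RR$ with $0\leq F(z)\leq C(1+|z|^4)$, such that
\begin{enumerate}
\item[a)] $F(z)\leq\int F(z+w)\dd y$ for all $z$ and all cell fields $w$ with $|\Gamma|\leq K$;
\item[b)] for every non-empty $\Omega$ there are smooth maps $u_\lambda$ with $\gS u_\lambda\to0$ weakly* in $\LL^\infty(\Omega)$ and $\limsup_\lambda\II(u_\lambda,\Omega)<\II(0,\Omega)$.
\end{enumerate}
\end{theorem}

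After relabelling the coordinates, we may assume that $\rho:=a_1/a_2<\rho':=b_1/b_2$. We use complex-valued components, each standing for two real ones. For a component $f$ of type $\ba$, we call $\mathrm i^{-a_1}\partial_1^{a_1}f$ its \emph{leading} entry and $\mathrm i^{-a_2}\partial_2^{a_2}f$ its \emph{trailing} entry. For type $\bb$, the leading entry is $\mathrm i^{-b_2}\partial_2^{b_2}f$ and the trailing entry is $\mathrm i^{-b_1}\partial_1^{b_1}f$. We use the same names for the corresponding entries of a cell field.

For a frequency $m=(m_{j,t})$ of $\TT_\Gamma$, let $\tau_j(m)$ be the largest $t$ with $m_{j,t}\neq0$, or $0$ if there is none. Let $\Delta_{j,t}$ be the Fourier projection onto $\{\tau_j=t\}$. For $t\in\Gamma$ it is a difference of two conditional expectations, so its norm on any $\LL^r$ is at most $2$.

\begin{lemma}\label{lemmaSpectrum}
The frequencies of the entries of a cell field satisfy
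\begin{equation}\label{eqCones}
\begin{aligned}
\tau_1>0,\quad\tau_2&\leq\rho\tau_1&&\text{for a leading entry of type }\ba,\\
\tau_2&\geq\rho\tau_1&&\text{for a trailing entry of type }\ba,\\
\tau_2>0,\quad\tau_2&\geq\rho'\tau_1&&\text{for a leading entry of type }\bb.
\end{aligned}
\end{equation}
Moreover, let $(\zeta,\zeta')$ and $(\ell,\ell')$ be the leading and trailing entries of two components of type $\ba$. If $t\in\Gamma$ and all frequencies of a smooth function $\psi$ satisfy $\tau_1<t$ and $\tau_2<\rho t$, then
\begin{equation}\label{eqNull}
\int\psi\,(\Delta_{1,t}\zeta)\,\overline\ell=\int\psi\,(\Delta_{1,t}\zeta)\,\overline{(\ell-\ell')}+\int\psi\,(\Delta_{1,t}\zeta')\,\overline\ell .
\end{equation}
\end{lemma}
\begin{proof}
A potential $\phi_\gamma$ contributes to a leading entry of type $\ba$ only if $a_1\gamma_1=\max_ja_j\gamma_j$. It is $\gamma$-adapted and is differentiated in $y_{1,\gamma_1}$, so its contribution has $\tau_1=\gamma_1>0$ and $\tau_2\leq\gamma_2\leq\rho\gamma_1$. The other lines of \eqref{eqCones} follow in the same way.

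Suppose that $\tau_1(m)=t$ and $\tau_2(m)=\rho t$. The same reasoning shows that the same potentials contribute to the leading and to the trailing entry at $m$, namely those with $\gamma_1=t$, $\gamma_2=\rho t$ and $\max_ja_j\gamma_j=a_1t$. Hence, for some number $c(m)$,
\begin{equation}\label{eqWall}
\widehat\zeta(m)=(2\pi m_{1,t})^{a_1}c(m),\qquad\widehat{\zeta'}(m)=(2\pi m_{2,\rho t})^{a_2}c(m),
\end{equation}
and likewise for $(\ell,\ell')$.

Identity \eqref{eqNull} says that $\int\psi(\Delta_{1,t}\zeta)\overline{\ell'}=\int\psi(\Delta_{1,t}\zeta')\overline\ell$. Each side is a sum over pairs $m,m'$ with $\tau_1(m)=t$ and with $m'-m$ a frequency of $\psi$. Such a pair agrees in all coordinates $(1,t')$ with $t'\geq t$ and $(2,t')$ with $t'\geq\rho t$. By \eqref{eqCones}, a non-zero term has $\tau_2\leq\rho t$ for one member of the pair and $\tau_2\geq\rho t$ for the other. Thus $\tau_2=\rho t$ for both, and by \eqref{eqWall} the two sums agree term by term.
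\end{proof}

\begin{proof}[Proof of Theorem \ref{thmScales}]
\emph{Step 1: the integrand.} Put $\theta:=\cos(\pi/(2K+1))<1$. Choose $M\in\NN$, and then $\eps>0$, so that
\begin{equation}\label{eqChoiceM}
\theta(M+1)+\eps(3M+1)^2<M .
\end{equation}
The unknown has complex components $f_0,\dots,f_M$ and $g_1,\dots,g_M$. Those with an odd index are of type $\ba$, and those with an even index are of type $\bb$. Let $(\zeta_k,\zeta_k')$ and $(\ell_k,\ell_k')$ be the leading and trailing entries of $f_k$ and $g_k$. Collect them in a vector $V$. With $\mathbb D\subset\mathbb C$ the closed unit disc, define
\begin{align*}
R(V)&:=\operatorname{Re}\sum_{k=1}^M\zeta_{k-1}\zeta_k\overline{\ell_k},\\
H(V)&:=\sum_{k=1}^M\big(|\zeta_k'|^2+|\ell_k-\ell_k'|^2+\dist(\ell_k,\mathbb D)^2\big),\\
F_0(V)&:=\theta\sum_{k=0}^M|\zeta_k|^2-R(V)+\eps|V|^4+\Lambda H(V).
\end{align*}
The constant $\Lambda$ will be chosen large.

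\emph{Step 2: the cubic term.} Fix a point $V^0$, with entries $\zeta^0_k$, $\ell_k^0$ and so on, and a cell field with $|\Gamma|\leq K$. In this step and the next, $W=(\zeta_k,\zeta_k',\ell_k,\ell_k')_k$ denotes the entries of that field. Let $\pi$ be the nearest point projection onto $\mathbb D$ and let $\pi^\perp:=\mathrm{id}-\pi$. Put
$$e_k:=\pi^\perp(\ell_k^0+\ell_k)-\pi^\perp(\ell_k^0),\qquad\mathcal E^2:=\sum_{k=1}^M\big(\|\zeta_k'\|_2^2+\|\ell_k-\ell_k'\|_2^2+\|e_k\|_2^2\big).$$
We claim that, with $C=C(K,M)$,
\begin{equation}\label{eqCubic}
\int R(V^0+W)-R(V^0)\leq\theta\sum_{k=0}^M\|\zeta_k\|_2^2+C\big(|V^0|\,\|W\|_2+\|W\|_4^2\big)\mathcal E .
\end{equation}

Expand the $k$-th summand of $R$, with $k$ odd. The terms linear in $W$ have mean zero. By \eqref{eqCones} and $\rho<\rho'$, we have $\int\zeta_{k-1}\zeta_k=\int\zeta_{k-1}\overline{\ell_k}=0$. Summing \eqref{eqNull} over $t$, with $\psi=1$, gives $|\int\zeta_k\overline{\ell_k}|\leq C\|W\|_2\,\mathcal E$. It remains to estimate
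$$\int\zeta_{k-1}\zeta_k\overline{\ell_k}=\sum_{t',t\in\Gamma}\int(\Delta_{2,t'}\zeta_{k-1})(\Delta_{1,t}\zeta_k)\overline{\ell_k}.$$
There are three cases.

If $t'>\rho t$, the product of the first two factors has frequencies with $\tau_2=t'$ and $\tau_1\leq\max(t,t'/\rho')<t'/\rho$. It is orthogonal to $\ell_k$, so the term vanishes.

If $t'<\rho t$, then $\psi:=\Delta_{2,t'}\zeta_{k-1}$ has $\tau_2<\rho t$ and $\tau_1\leq t'/\rho'<t$. By \eqref{eqNull} and H\"older's inequality, the term is at most $C\|W\|_4^2\,\mathcal E$ in modulus.

If $t'=\rho t$, write $\ell_k=\pi(\ell_k^0+\ell_k)+e_k-\pi(\ell_k^0)$. The constant contributes nothing, because the product of the first two factors has mean zero. Since $|\pi|\leq1$, the modulus of the term is at most
$$\|\Delta_{2,\rho t}\zeta_{k-1}\|_2\,\|\Delta_{1,t}\zeta_k\|_2+C\|W\|_4^2\,\mathcal E .$$

For even $k$ we interchange the first two coordinates, and $\ba$ with $\bb$. The principal terms are then $\|\Delta_{1,t}\zeta_{k-1}\|_2\,\|\Delta_{2,\rho't}\zeta_k\|_2$.

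To sum the principal terms, let $N_{k,t}:=\|\Delta_{1,t}\zeta_k\|_2$ for odd $k$ and $N_{k,t}:=\|\Delta_{2,t}\zeta_k\|_2$ for even $k$. Then $\sum_tN_{k,t}^2=\|\zeta_k\|_2^2$. Form a graph on $\{0,\dots,M\}\times\Gamma$ by joining $(k-1,t)$ to $(k,t/\rho)$ for odd $k$, and to $(k,\rho't)$ for even $k$, whenever the second point is a vertex. The principal terms are the products $N_{k-1,t}N_{k,t'}$ over the edges.

This graph is a disjoint union of paths. Along a path, the second coordinate is multiplied by $\rho'/\rho>1$ every two steps, so each path has at most $2K$ vertices. The largest eigenvalue of the adjacency matrix of such a path is at most $2\theta$. Hence the principal terms add up to at most $\theta\sum_{k,t}N_{k,t}^2$, which proves \eqref{eqCubic}.

\emph{Step 3: Jensen's inequality.} The function $\Phi:=\dist(\cdot,\mathbb D)^2$ is convex, and its gradient $2\pi^\perp$ is $2$-Lipschitz. Therefore
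$$\Phi(b)-\Phi(a)-\nabla\Phi(a)\cdot(b-a)\geq|\pi^\perp b-\pi^\perp a|^2 ,$$
and so $\int H(V^0+W)-H(V^0)\geq\mathcal E^2$. Similarly,
$$|a+b|^4-|a|^4-4|a|^2a\cdot b=2|a|^2|b|^2+(2a\cdot b+|b|^2)^2\geq c\big(|a|^2|b|^2+|b|^4\big).$$
Put $D:=|V^0|\,\|W\|_2+\|W\|_4^2$. These inequalities and \eqref{eqCubic} give
$$\int F_0(V^0+W)-F_0(V^0)\geq\tfrac12c\,\eps D^2-CD\mathcal E+\Lambda\mathcal E^2 .$$
The right-hand side is non-negative once $\Lambda\geq C^2/(2c\eps)$. Thus $F_0$ satisfies a).

\emph{Step 4: failure of lower semicontinuity.} Let $t_0:=1$. Put $t_k:=t_{k-1}/\rho$ for odd $k$ and $t_k:=\rho't_{k-1}$ for even $k\geq2$. Define
$$(E_k,H_k):=\begin{cases}\big(\exp(\mathrm i\lambda^{t_k}x_1),\ a_1t_k\big)&\text{for odd }k,\\ \big(\exp(\mathrm i\lambda^{t_k}x_2),\ b_2t_k\big)&\text{for even }k,\end{cases}$$
and let $u_\lambda$ have the components $f_k:=\lambda^{-H_k}E_k$ and $g_k:=\lambda^{-H_k}E_{k-1}E_k$. We have $a_1t_k=a_2t_{k-1}$ for odd $k$ and $b_2t_k=b_1t_{k-1}$ for even $k\geq2$. Hence $\gS u_\lambda$ is bounded, and
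$$\zeta_k=E_k,\qquad\zeta_k'=0,\qquad\ell_k=\ell_k'=E_{k-1}E_k .$$
Since $u_\lambda\to0$ uniformly, $\gS u_\lambda\to0$ weakly*. At every point $R=M$, $H=0$ and $|V|^2=3M+1$. By \eqref{eqChoiceM},
$$F_0(\gS u_\lambda)=\theta(M+1)-M+\eps(3M+1)^2<0=F_0(0).$$

Finally, $F_0$ is bounded below and has quartic growth. Adding a constant and mollifying preserves a), because a) holds at every point $z$. It also preserves the last strict inequality if the radius of mollification is small. This gives the required $F$.
\end{proof}

We end with the example which shows that Morrey's inequality for the full operator $\gS$ is too strong.

\begin{example}\label{exNotNecessary}
Take the space of \eqref{eqPanto}, so that $S_1=S_{(1,2)}$ and $S_2=S_{(2,1)}$, and let $F(\gS u):=|1+\partial_1u^1\,\partial_2u^2|$. By \eqref{eqCones}, the entries of a cell field corresponding to $\partial_1u^1$ and $\partial_2u^2$ are orthogonal. Hence $F$ is $\bS$-quasiconvex, and by Theorem \ref{thmLSC} its functional is weakly lower semicontinuous on $\WW^{\bS,2}(\Omega)$. However, on any cube $Q$ there are small $\phi\in C_c^\infty(Q;\RR^2)$ with $\int_Q\partial_1\phi^1\,\partial_2\phi^2\dd x<0$. For these, $\int_QF(\gS\phi)\dd x<|Q|\,F(0)$.
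\end{example}

\end{document}
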